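\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\IET}{\mathrm{IET}}
\newcommand{\bw}{{\,\bowtie}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\fin}{\mathrm{fin}}

\begin{document}
\title[Realizability of solvable piecewise continuous groups]{Realizability of solvable groups of piecewise continuous transformations of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
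A group of piecewise continuous transformations of the circle, each defined up to finitely many values, is realizable if it comes from a genuine action on the circle. Cornulier proved that finitely generated abelian groups are realizable and that the group of interval exchanges with flips is not.

We prove that all virtually polycyclic groups and all countable locally finite groups are realizable. On the other hand, realizability fails, even stably, for a finitely generated metabelian group and for a countable virtually abelian group.

The group of interval exchanges with flips with parameters in a subgroup $\Lambda$ of the circle is realizable if and only if $\Lambda$ is torsion; otherwise it has a finitely generated solvable subgroup that is not stably realizable. We also show that stable realizability does not imply realizability.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
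An interval exchange becomes a permutation once it is made left-continuous, and this convention respects composition. Cornulier \cite{Cor1} showed that no convention can do so when flips are allowed: the group of interval exchanges with flips does not lift to a group of permutations of the circle, and neither do some of its finitely generated subgroups. He also showed that finitely generated abelian groups of piecewise continuous transformations always lift.

His paper ends its introduction with five questions (Questions 1.12 to 1.16; we use the numbering of the arXiv version of July 2019). Question 1.15, on the Kapoudjian class, was solved by Lacourte \cite{Lac}. We strengthen both theorems and answer the other four questions. The main issue is the solvable case. Solvable groups of interval exchanges are known to be very diverse, by work of Dahmani--Fujiwara--Guirardel \cite{DFG} and Guelman--Liousse \cite{GL}.

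\subsection{Set-up}
We keep the notation of \cite{Cor1}. Let $\bfS=\R/\Z$. The permutations of $\bfS$ with finitely many discontinuities form a group, and $\PC^\bw$ is its quotient by the finitely supported permutations. The subgroup $\PC^\pm$ consists of the elements that preserve the orientation on all pieces or reverse it on all pieces. The piecewise isometries form the subgroup $\IET^\bw$, and $\IET^\pm=\IET^\bw\cap\PC^\pm$.

For a subgroup $\Lambda$ of $\bfS$, an element of $\IET^\bw$ belongs to $\IET^\bw_\Lambda$ if its discontinuities are in $\Lambda$ and its pieces have the form $x\mapsto\pm x+\lambda$ with $\lambda\in\Lambda$. Put $\IET^\pm_\Lambda=\IET^\bw_\Lambda\cap\IET^\pm$.

\begin{defn}
Let $\Gamma$ be a subgroup of $\PC^\bw$ and $F$ a set. A {\bf realization} of $\Gamma$ on $\bfS\sqcup F$ is an action in which each $g\in\Gamma$ agrees, outside a finite set, with $g$ on $\bfS$ and with the identity on $F$. The group $\Gamma$ is {\bf stably realizable} if it has a realization for some $F$, and {\bf realizable} if $F$ can be chosen empty.
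\end{defn}

Both properties pass to subgroups.

\subsection{Non-realizability results}
By \cite[Theorem 4.18]{Cor1}, the group $\IET^\pm_\Lambda$ is not stably realizable if $\Lambda$ has $\Q$-rank at least $2$, or has $\Q$-rank $1$ and is infinitely generated. Our first theorem treats every $\Lambda$, and locates the obstruction in a solvable subgroup.

\begin{thm}\label{t_lambda}
Let $\Lambda$ be a subgroup of $\bfS$.
\begin{enumerate}
\item If $\Lambda$ is torsion, then $\IET^\bw_\Lambda$ is realizable.
\item Otherwise, $\IET^\pm_\Lambda$ has a finitely generated solvable subgroup that is not stably realizable. It can be chosen of derived length at most $4$, and at most $3$ if $\Lambda$ has $\Q$-rank at least $2$.
\end{enumerate}
\end{thm}

This answers Question 1.12 of \cite{Cor1} (virtually cyclic $\Lambda$) and every variant of Question 1.14 (solvable subgroups) in the negative. There are even smaller examples if one gives up finite generation or isometric pieces.

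\begin{thm}\label{t_small}
There exist subgroups of each of the following kinds that are not stably realizable:
\begin{enumerate}
\item a countable subgroup of $\IET^\pm$ with an abelian subgroup of index $2$;
\item a $3$-generated metabelian subgroup of $\PC^\pm$, consisting of piecewise affine maps and isomorphic to $(\Z\wr\Z)\rtimes\Z/2\Z$.
\end{enumerate}
\end{thm}

The same method gives a positive answer to Question 1.13.

\begin{thm}\label{t_stable}
Stable realizability does not imply realizability. More precisely:
\begin{enumerate}
\item some countable subgroup of $\IET^\pm$ with an abelian subgroup of index $2$ has a realization on $\bfS\sqcup F$ with $F$ infinite, and none with $F$ finite;
\item some finitely generated subgroup of $\PC^\bw$ is not realizable, but has a realization on $\bfS\sqcup F$ with $|F|=2$.
\end{enumerate}
\end{thm}

\subsection{Realizability results}
The next theorem extends \cite[Theorem 1.10]{Cor1}, which is the finitely generated abelian case.

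\begin{thm}\label{t_poly}
Every virtually polycyclic subgroup of $\PC^\bw$ is realizable.
\end{thm}

By Theorem \ref{t_small}, ``virtually polycyclic'' can be replaced neither by ``finitely generated metabelian'' nor by ``countable virtually abelian''.

As in \cite{Cor1}, the proof starts from the genuine action on the circle with all points doubled, and tries to divide it by two. For abelian groups this is a formal matter. It is no longer formal for virtually cyclic groups, where a parity obstruction appears. The heart of the proof is an Euler characteristic count showing that this obstruction vanishes on the circle (Proposition \ref{p_vanish}). A simpler count gives the following.

\begin{thm}\label{t_locfin}
Every countable locally finite subgroup of $\PC^\bw$ is realizable.
\end{thm}

Theorem \ref{t_lambda}(1) is a special case: for finite $\Lambda$ the group $\IET^\bw_\Lambda$ is finite, so for torsion $\Lambda$ it is an increasing union of a sequence of finite groups. Finally, Question 1.16 has a positive answer.

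\begin{prop}\label{p_meas}
There is an action of $\IET^\bw$ on $\bfS$ by measure-preserving Borel automorphisms in which each element $g$ agrees with $g$ almost everywhere.
\end{prop}

\subsection{Outline}
Section \ref{s_prelim} concerns near actions on abstract sets. The positive results are proved in \S\ref{s_real}. The negative results are proved in \S\ref{s_nonreal}, which depends only on \S\ref{s_basic} and \S\ref{s_rigid}.

\subsection{Open questions}
Our results do not decide whether the derived lengths above are the smallest possible. We have not been able to settle the following two cases.

\begin{que}
Is every abelian subgroup of $\PC^\bw$ realizable?
\end{que}

\begin{que}
Is every finitely generated metabelian subgroup of $\IET^\bw$ realizable?
\end{que}

\tableofcontents

\section{Preliminaries on near actions}\label{s_prelim}

\subsection{Basic definitions}\label{s_basic}
We use the language of \cite{Cor2}. Two sets are {\bf near equal} if their symmetric difference is finite, and two maps are near equal if they agree on a cofinite set. The bijections between cofinite subsets of a set $Y$, modulo near equality, form a group. A homomorphism from $\Gamma$ to this group is a {\bf near action}, and makes $Y$ a {\bf near $\Gamma$-set}. It is realizable if it is induced by an action on $Y$. The term ``$\Gamma$-set'' always refers to a genuine action.

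A subset $Y'\subset Y$ is {\bf commensurated} if $gY'$ is near equal to $Y'$ for every $g$; it is then a near $\Gamma$-set. A map $f$ is {\bf near equivariant} if $fg$ and $gf$ are near equal for every $g$. We use this notion only when the target is a $\Gamma$-set or $f$ has finite fibers. A near equivariant bijection between cofinite subsets is a {\bf near isomorphism}.

\begin{lem}\label{l_absorb}
A near $\Gamma$-set $Y$ is realizable in each of the following cases.
\begin{enumerate}
\item There is a near equivariant injection of a $\Gamma$-set into $Y$ with cofinite image.
\item $Y$ is near isomorphic to a $\Gamma$-set, and there is a near equivariant injection $\sigma:Y\to Y$ whose image is cofinite and proper.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), transport the action and let $\Gamma$ fix the remaining points. In (2), compose a near isomorphism $Z\to Y$ with a large power of $\sigma$. The result omits at least as many points in $Y$ as in $Z$, so it extends to an injection as in (1).
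\end{proof}

\subsection{Rigid actions}\label{s_rigid}

\begin{defn}
A $\Gamma$-set $Z$ is {\bf rigid} if its orbits are infinite and every near equivariant map from $Z$ to a $\Gamma$-set is near equal to an equivariant map.
\end{defn}

The next lemma is a variant of the rigidity of $1$-ended actions in \cite[\S 2.2]{Cor1} and \cite[\S 7]{Cor2}.

\begin{lem}\label{l_rigid}
Let $Z$ be a $\Gamma$-set with infinite orbits, and $M$ a normal subgroup of $\Gamma$.
\begin{enumerate}
\item Near equal equivariant maps on $Z$ are equal. An equivariant map on $Z$ that is injective on a cofinite subset is injective.
\item If $\Gamma$ is finitely generated and all its orbits are rigid, then $Z$ is rigid.
\item If $Z$ is rigid as an $M$-set, then it is rigid as a $\Gamma$-set.
\item Suppose that $\Gamma$ is transitive, and that $M$ is finitely generated and has infinitely many orbits, all infinite. Then $Z$ is rigid.
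\end{enumerate}
In particular, $Z$ is rigid if $\Gamma$ has a normal subgroup isomorphic to $\Z^2$ acting freely.
\end{lem}
\begin{proof}
(1) The set where the two maps differ is finite and invariant, hence empty. The same holds for the union of the fibers with more than one point.

(2) A near equivariant map is equivariant on all but finitely many orbits, and we correct it on the others.

(3) Let $f$ be near equivariant. We may assume that $f$ is $M$-equivariant. For $g\in\Gamma$, the map $g^{-1}fg$ is $M$-equivariant and near equal to $f$. It equals $f$, by (1) applied to $M$.

(4) A near equivariant map $f$ is $M$-equivariant on all but finitely many $M$-orbits. Given an exceptional $M$-orbit $O$, choose $g$ such that $gO$ is not exceptional, and replace $f$ on $O$ by $g^{-1}fg$. This changes finitely many values and makes $f$ $M$-equivariant on $O$. Conclude as in (3).

For the last assertion, apply (4) to $\Z\times\{0\}\subset\Z^2$, then (2) and (3).
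\end{proof}

\subsection{Actions of virtually polycyclic groups}\label{s_lines}
In this subsection $\Gamma$ is virtually polycyclic, so all its subgroups are finitely generated. For a normal subgroup $\Gamma_1$ of finite index, a {\bf line} is a $\Gamma_1$-orbit on which $\Gamma_1$ acts through an infinite cyclic group. The following lemma is in the spirit of Houghton's work on ends of polycyclic group actions \cite{Hou}.

\begin{lem}\label{l_lines}
Let $O$ be an infinite transitive $\Gamma$-set that is not rigid. For every sufficiently small normal subgroup $\Gamma_1$ of finite index, $O$ is a finite union of lines.
\end{lem}
\begin{proof}
Consider the derived series of a polycyclic normal subgroup of finite index. Its terms are normal in $\Gamma$, so each of them has orbits of constant cardinality in $O$. Let $M$ be the last term with infinite orbits and $M'$ the next one. By Lemma \ref{l_rigid}(4), $M$ has finitely many orbits. Fix one of them, $O'$. The group $M$ acts on the set of $M'$-orbits in $O'$ through an infinite abelian group $A$, which is simply transitive.

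Suppose that $A$ has $\Q$-rank at least $2$, and let $a\in M$ have infinite order in $A$. The normal subgroup $\langle M',a\rangle$ of $M$ has infinitely many orbits in $O'$, all infinite. So $O'$ is a rigid $M$-set, and so are its $\Gamma$-translates. By Lemma \ref{l_rigid}(2,3), $O$ is rigid, a contradiction.

Thus $A$ has $\Q$-rank $1$. The kernel of $M\to A$ is finitely generated and has orbits of bounded size in $O'$, so it acts on $O'$ through a finite group. Hence the permutation group induced by $M$ on $O'$ is virtually cyclic. It has a characteristic infinite cyclic subgroup $T$ of finite index, whose orbits are infinite and finite in number.

The stabilizer of $O'$ has finite index in $\Gamma$ and normalizes $T$. So some subgroup $\Gamma'$ of finite index centralizes $T$ and preserves a $T$-orbit, on which it necessarily acts by translations. A normal subgroup $\Gamma_1\subset\Gamma'$ of finite index in $\Gamma$ therefore has an orbit that is a line. Its other orbits are $\Gamma$-translates of this one.
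\end{proof}

Fix $\Gamma_1$, and let $Z$ be a $\Gamma$-set that is a finite union of lines. A {\bf ray} is a half of a line, up to near equality. Since $\Gamma$ normalizes $\Gamma_1$, it maps lines to lines by isometries of $\Z$, and permutes the rays. The stabilizer $K\supset\Gamma_1$ of a ray $\rho$ acts on its line by translations. Counting them positively towards $\rho$ gives a homomorphism $\chi:K\to\Z$ with $\chi(\Gamma_1)=\Z$.

The {\bf type} of $\rho$ is the conjugacy class $e$ of the pair $(K,\chi)$. The opposite type $\bar e$ is the class of $(K,-\chi)$, which is the type of the other ray of the same line. Passing to the other ray commutes with $\Gamma$, so
\begin{equation}\label{e_sym}
\text{$Z$ has as many $\Gamma$-orbits of rays of type $e$ as of type $\bar e$.}
\end{equation}

The union of the rays in a $\Gamma$-orbit is a commensurated subset, and $Z$ is near equal to the disjoint union of these subsets. Put $B=\ker\chi$, so that $K=\Gamma_1B$. The $\Gamma$-set $\Gamma/B$ is the union of the lines $gK/B$. It has exactly two $\Gamma$-orbits of rays, those of the positive and of the negative ray of $K/B$. Let $E(e)\subset\Gamma/B$ be the union of the rays in the first orbit. If $x$ lies on the line of $\rho$, the map $gB\mapsto gx$ is a near isomorphism from $E(e)$ to the union of the rays in $\Gamma\rho$.

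We record two facts. First, $E(e)\sqcup E(\bar e)$ is near isomorphic to $\Gamma/B$. Second, moving each ray one step towards infinity defines a near equivariant injection of $E(e)$ into itself, whose image is cofinite and proper.

\subsection{A parity invariant}\label{s_parity}
When $e=\bar e$, the near $\Gamma$-set $E(e)$ need not be near isomorphic to a $\Gamma$-set. We detect this by a count. Non-realizable near actions of amalgams of finite groups already appear in \cite{Cor2}.

Let $P$ be a finite group with a near action on $Y$ that is {\bf near free}, meaning that each nontrivial element has finitely many fixed points. Choose representatives for the elements of $P$. Consider the points $y$ such that $1y=y$, the points $py$ are defined and distinct, and $p'(py)=(p'p)y$ for all $p,p'$. They form a cofinite subset on which $P$ acts freely. Let $c_P(Y)\in\Z/|P|\Z$ be the number of remaining points. This residue can be computed from any free action on a cofinite subset inducing the near action, because two such actions agree on a cofinite subset invariant under both.

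\begin{defn}
A finitely generated subgroup $B$ of a group $\Gamma$, with normalizer $N$, is {\bf admissible} if
\[W=N/B=P*_CP',\]
where $P$ and $P'$ are finite, $C$ has index $2$ in each, and no element of $P\sm C$ or $P'\sm C$ has order $2$.
\end{defn}

Let $B$ be admissible and $Y$ a near $\Gamma$-set. Let $Y^\flat$ be the set of points fixed by $B$ and moved by every nontrivial element of $C$. Since $B$ is finitely generated, this set is well defined up to near equality. Since $C$ is normal in $W$, it is a near $W$-set. Every element of $P\sm C$ or $P'\sm C$ has its square in $C\sm\{1\}$, so $P$ and $P'$ act near freely on $Y^\flat$. Define
\[\delta_B(Y)=c_P(Y^\flat)-c_{P'}(Y^\flat)\in\Z/2|C|\Z.\]
Adding a point to $Y^\flat$ increases both terms by $1$. Hence $\delta_B$ is well defined and invariant under near isomorphism. It is additive under disjoint unions and vanishes on $\Gamma$-sets. It depends only on the near action of $N$, so we also apply it to near $N$-sets.

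\begin{prop}\label{p_criterion}
Let $\Gamma$ be virtually polycyclic. Let $Y$ be near isomorphic to the disjoint union of a $\Gamma$-set and finitely many sets $E(e)$, where each type $e$ occurs as often as $\bar e$. If $\delta_B(Y)=0$ for every admissible $B$, then $Y$ is near isomorphic to a $\Gamma$-set.
\end{prop}
\begin{proof}
Absorb into the $\Gamma$-set all the pairs $E(e)\sqcup E(\bar e)$, and all the $E(e)$ that are near isomorphic to $\Gamma$-sets. We are left with distinct types $e_1,\dots,e_k$ such that $e_i=\bar e_i$. Suppose that $k\ge1$.

Among all pairs $(K,\chi)$ representing one of these types, choose one for which $B=\ker\chi$ is maximal. Say that it represents $e_1$. Let $N$ be the normalizer of $B$ and $W=N/B$. As $K=\Gamma_1B$, the group $K/B\simeq\Z$ is normal of finite index in $W$. Some element of $W$ inverts it, because $e_1=\bar e_1$. So $W$ maps onto the infinite dihedral group with finite kernel $C$. Thus $W=P*_CP'$, where the elements of $P\sm C$ and $P'\sm C$ invert $K/B$.

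Suppose that one of these elements, $w$, has order $2$. Right multiplication by $w$ is an equivariant involution of $\Gamma/B$. It maps the positive ray of $K/B$ to the left $w$-translate of the negative ray, so it exchanges the two $\Gamma$-orbits of rays. Then $E(e_1)$ is near isomorphic to the quotient $\Gamma$-set, which was excluded. Hence $B$ is admissible.

Let $i\ne1$ and let $(K_i,\chi_i)$ represent $e_i$. If $B$ fixed a point of $\Gamma/\ker\chi_i$, then by maximality $B$ would be conjugate to $\ker\chi_i$. Since the kernel determines the pair up to sign, we would get $e_i=e_1$. So $\delta_B(E(e_i))=0$.

Likewise, by maximality, the fixed set of $B$ in $\Gamma/B$ is $W$. Hence $E(e_1)^\flat$ is a commensurated subset of $W$, which is neither finite nor cofinite. It is therefore near equal to one of the two ends of $W$. Write $W/C=\langle a\rangle*\langle a'\rangle$, with $P/C=\langle a\rangle$ and $P'/C=\langle a'\rangle$. Up to exchanging $P$ and $P'$, this end is the preimage $U$ of the set of reduced words with last letter $a$. Now $P'$ acts freely on $U$, and $P$ acts freely on $U\sqcup C$. Thus $\delta_B(E(e_1))=|C|$ modulo $2|C|$.

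Altogether $\delta_B(Y)\neq0$, a contradiction. So $k=0$.
\end{proof}

\section{Realizability of locally finite and virtually polycyclic groups}\label{s_real}

\subsection{The doubled circle}
We recall the construction of \cite[\S 3.2]{Cor1}. Let $X$ consist of two copies $y^-,y^+$ of each point $y\in\bfS$, and let $\tau$ be the involution exchanging them, so that $\bfS=X/\tau$. Order $X$ cyclically, with $y^-$ immediately before $y^+$. The {\bf clopen arcs} $[a^+,b^-]$ form a basis of a compact Hausdorff topology.

The group $\PC^\bw$ acts on $X$ through one-sided limits. For each $g$, the space $X$ is a finite disjoint union of clopen arcs, each mapped monotonically by $g$ onto a clopen arc. A point $y\in\bfS$ is {\bf singular} for $g$ if $gy^-\ne\tau gy^+$. There are finitely many singular points, so $\tau$ and the projection $X\to\bfS$ are near equivariant. At a non-singular point $y$, we write $gy$ for the projection of $gy^\pm$.

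\begin{lem}[{\cite[Proposition 3.2]{Cor1}}]\label{l_flip}
For each $g\in\PC^\bw$, only finitely many $x\in X$ satisfy $gx=\tau x$.
\end{lem}
\begin{proof}
Cut $\mathopen]0,1\mathclose[$ into finitely many open intervals, each mapped continuously into $\mathopen]0,1\mathclose[$. A solution over one of these intervals is a fixed point of a decreasing map, and such a map has at most one.
\end{proof}

\subsection{Locally finite groups}

\begin{proof}[Proof of Theorem \ref{t_locfin}]
Let $G$ be a finite subgroup of $\PC^\bw$. Call a nonempty finite set $D\subset\bfS$ {\bf adapted} to $G$ if its preimage in $X$ is $G$-invariant, and if for each $g\in G$ it contains the singular points of $g$ and the points $y$ with $gy^+=y^-$.

Every finite set is included in an adapted one. Indeed, enlarge it to a nonempty finite set $D_0$ satisfying the second condition, using Lemma \ref{l_flip}. Let $D$ be the projection of the $G$-saturation of the preimage of $D_0$. The points of $D\sm D_0$ are non-singular for all elements of $G$, so the preimage of $D$ is invariant.

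If $D$ is adapted, then $G$ acts by homeomorphisms on $\bfS\sm D$. It permutes the set $I(D)$ of components, and no element maps a component to itself reversing its orientation. Since $|I(D)|=|D|$, we can choose a bijection $u:D\to I(D)$ and use it to transport the action to $D$. This gives a realization $\alpha_{D,u}$ of $G$.

Let $G'\supset G$ be a larger finite subgroup and let $D'\supset D$ be adapted to $G'$. Orient the components of $\bfS\sm D$ in a $G$-invariant way. Each component $J$ is cut by $D'$ into consecutive intervals. Send the first one to $J$, and each other one to its initial point. This defines a $G$-equivariant bijection
\[\theta:I(D')\to(D'\sm D)\sqcup I(D).\]
For $u'=\theta^{-1}\circ(\mathrm{id}\sqcup u)$, the realization $\alpha_{D',u'}$ of $G'$ restricts to $\alpha_{D,u}$ on $G$. A countable locally finite group is the union of an increasing sequence of finite subgroups, and we conclude by induction.
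\end{proof}

\subsection{Vanishing of the parity invariant}

\begin{prop}\label{p_vanish}
Let $\Gamma$ be a subgroup of $\PC^\bw$ and $B$ an admissible subgroup of $\Gamma$. Then $\delta_B(\bfS)=0$.
\end{prop}
\begin{proof}
Keep the notation $N,W,P,P',C$ of \S\ref{s_parity}. Let $X^B$ be the closed set of points of $X$ fixed by $B$. Let $Z=X^\flat$ be the set of points of $X^B$ moved by every nontrivial element of $C$. It is $N$-invariant, and $P$ and $P'$ act freely on it.

\smallskip\noindent\emph{Step 1: $Z$ is clopen in $X^B$.} Let $c\in N$ represent an element of $C$, with $c^m\in B$ and $m\ge1$. Suppose that $c$ fixes $x\in X^B$. Then $c$ is increasing near $x$. For $x'\in X^B$ close to $x$, the sequence $x',cx',\dots,c^mx'=x'$ is monotone, hence constant. So the fixed set of $c$ is clopen in $X^B$, which proves the claim.

By Lemma \ref{l_flip}, the set $\bfS^\flat$ is near equal to $\{y:y^+\in Z\}$, and also to $\{y:y^-\in Z\}$. In particular, $\tau Z$ is near equal to $Z$. If $Z$ is finite, there is nothing to prove, so assume that it is infinite.

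A {\bf gap} is a pair of points of $Z$ that are consecutive for the cyclic order of $Z$. Since $N$ acts by piecewise monotone maps, the set $\mathcal G$ of gaps is commensurated in the $N$-set of two-element subsets of $Z$. The gaps $\{y^-,y^+\}$ form a commensurated subset, which is near isomorphic to $\bfS^\flat$. Call the other gaps {\bf long}, and let $\mathcal L$ be the set they form. Then
\[\delta_B(\mathcal G)=\delta_B(\bfS)+\delta_B(\mathcal L).\]

\smallskip\noindent\emph{Step 2: $\delta_B(\mathcal G)=0$.} The finite group $P$ acts freely on the compact totally disconnected space $Z$, so it has a clopen fundamental domain. Lift the elements of $P$ to $N$. Partition the fundamental domain into nonempty sets $Z_1,\dots,Z_k$, each the trace on $Z$ of a clopen arc that every lift maps monotonically onto a clopen arc.

The sets $pZ_j$ partition $Z$ into $k|P|$ closed intervals of its cyclic order. The gaps lying within one of these intervals are permuted freely by $P$. There are exactly $k|P|$ other gaps, one between each interval and the next. So $P$ acts near freely on $\mathcal G$ and $c_P(\mathcal G)=0$. The same holds for $P'$, and $B$ acts trivially. Hence $\delta_B(\mathcal G)=0$.

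\smallskip\noindent\emph{Step 3: cells.} A {\bf cell} is an open arc $\mathopen]a,b\mathclose[$ of $\bfS$ on which $B$ acts by increasing homeomorphisms with no common fixed point. Its {\bf ends} are $a^+$ and $b^-$. We claim that if $h\in N$ maps an end of a cell $J$ to an end of a cell $J'$, then $h$ maps $J$ homeomorphically onto $J'$.

Let $J=\mathopen]a,b\mathclose[$, and say that the end in question is $a^+$. Let $\mathopen]a,y\mathclose[$ be the largest initial subinterval of $J$ on which $h$ is non-singular with values in $J'$. It is nonempty. If $y\ne b$, some $\beta\in B$ moves $y$ towards $a$, so $\beta$ maps a larger initial subinterval into $\mathopen]a,y\mathclose[$. But
\[h=(h\beta^{-1}h^{-1})\,h\,\beta,\]
and $h\beta^{-1}h^{-1}\in B$ is a homeomorphism of $J'$. This contradicts the choice of $y$. So $h$ maps $J$ continuously into $J'$, and the same argument for $h^{-1}$ proves the claim.

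\smallskip\noindent\emph{Step 4: $\delta_B(\mathcal L)=0$.} As $\tau Z$ is near equal to $Z$, all but finitely many long gaps consist of a point $a^+$ followed by a point $b^-$. Discard those for which $\mathopen]a,b\mathclose[$ contains a singular point of one of finitely many generators of $B$. Discard also those having a point of $X^B$ strictly between $a^+$ and $b^-$; they are finite in number by Step 1. For each remaining gap, the generators of $B$ are continuous on $\mathopen]a,b\mathclose[$ and fix $a^+$ and $b^-$, so $\mathopen]a,b\mathclose[$ is a cell. Let $\mathcal C$ be the cofinite subset of $\mathcal L$ so obtained.

The members of $\mathcal C$ consist of isolated points of $Z$. Every isolated point of $Z$ belongs to a long gap, so the members of $\mathcal C$ cover all but finitely many isolated points. Let $\mathcal C^*$ be the $N$-set of all translates of members of $\mathcal C$. Its members also consist of isolated points, and by Step 3 any two of them are equal or disjoint. Hence $\mathcal C^*\sm\mathcal C$ is finite. Thus $\mathcal L$ is near equal to the $N$-set $\mathcal C^*$, and $\delta_B(\mathcal L)=0$.

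Steps 2 and 4 give $\delta_B(\bfS)=0$.
\end{proof}

\subsection{Virtually polycyclic groups}

\begin{proof}[Proof of Theorem \ref{t_poly}]
Let $\Gamma\subset\PC^\bw$ be virtually polycyclic. Since $\Gamma$ is finitely generated, $\tau$ is equivariant on all but finitely many $\Gamma$-orbits in $X$. If $\tau$ is equivariant on an orbit $O$, then $\tau O$ is an orbit with the same property. So the union $X_\bad$ of the exceptional orbits is $\tau$-invariant. Let $\bfS_\bad=X_\bad/\tau$. The near action on $\bfS\sm\bfS_\bad$ is induced by the action on $(X\sm X_\bad)/\tau$.

Write $X_\bad=X_\fin\sqcup X_\rig\sqcup X_\lin$, gathering the finite orbits, the rigid orbits and the other orbits. By Lemma \ref{l_rigid}, the restriction of $\tau$ to $X_\rig$ is near equal to an equivariant injection $\tau':X_\rig\to X_\bad$. Its image consists of rigid orbits, so lies in $X_\rig$. The square of $\tau'$ is near equal to the identity, hence is the identity. The fixed set of $\tau'$ is finite and invariant, hence empty. It also follows that $\tau X_\lin$ is near equal to $X_\lin$.

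\smallskip\noindent\emph{First case: $X_\lin$ is empty.} Choose a finite $\tau$-invariant subset $D$ of $X_\bad$ that includes $X_\fin$ and the set where $\tau'\ne\tau$. Then $(X_\bad\sm D)/\tau$ is a cofinite subset of both the $\Gamma$-set $X_\rig/\tau'$ and the near $\Gamma$-set $\bfS_\bad$. Its complements in these two sets have $|D\cap X_\rig|/2$ and $|D|/2$ points respectively. By Lemma \ref{l_absorb}(1), $\bfS_\bad$ is realizable, and so is $\bfS$.

\smallskip\noindent\emph{Second case: $X_\lin$ is nonempty.} By Lemma \ref{l_lines}, we can choose $\Gamma_1$ so that $X_\lin$ is a finite union of lines. Let $\rho$ be a ray with associated pair $(K,\chi)$, let $x$ be a point of its line, and choose $t\in\Gamma_1$ with $\chi(t)=1$. By near equivariance, there is $x'\in X_\lin$ with
\[\tau t^nx=t^nx'\qquad\text{for all large }n.\]
For $g\in K$ and large $n$, we also get $gt^nx'=t^{n+\chi(g)}x'$. Hence $\{t^nx':n\ge0\}$ is a ray $\tau\rho$, whose associated pair extends $(K,\chi)$. By symmetry, the two pairs are equal. Thus $\tau$ induces an involution of the set of rays, which commutes with $\Gamma$ and preserves types.

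This involution preserves no $\Gamma$-orbit of rays. Indeed, suppose that $\tau\rho=g\rho$. Multiplying $g$ on the left by an element of $\Gamma_1$, we may assume that $x'=gx$. Since $g\rho$ and $\rho$ have the same pair, $g^{-1}t^ng$ belongs to $K$ and has image $n$ under $\chi$. So $t^ngx=gt^nx$, and therefore
\[\tau(t^nx)=g(t^nx)\qquad\text{for all large }n.\]
This contradicts Lemma \ref{l_flip}.

Consequently $\bfS$ is near isomorphic to the disjoint union of a $\Gamma$-set and one copy of $E(e)$ for each pair of $\Gamma$-orbits of rays of type $e$ exchanged by $\tau$. By \eqref{e_sym}, the types $e$ and $\bar e$ occur equally often. By Propositions \ref{p_vanish} and \ref{p_criterion}, $\bfS$ is near isomorphic to a $\Gamma$-set. Moreover at least one $E(e)$ occurs. Shifting its rays, we see that Lemma \ref{l_absorb}(2) applies, so $\bfS$ is realizable.
\end{proof}

\subsection{The measurable setting}
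The near action of $\PC^\bw$ on $\bfS$ embeds in a genuine action, as observed in \cite{Cor3}. It suffices to hide the additional points in a null set.

\begin{proof}[Proof of Proposition \ref{p_meas}]
Give $X$ the Borel structure of $\bfS\times\{+,-\}$. The set $M$ of two-element subsets of $X$ is a standard Borel space, on which $\IET^\bw$ acts by Borel automorphisms. The Borel injection $j:\bfS\to M$ given by $j(y)=\{y^-,y^+\}$ satisfies $gj(y)=j(gy)$ whenever $y$ is non-singular for $g$.

Let $K\subset\bfS$ be a Cantor set of measure zero. Both $K$ and $M\sm j(\bfS\sm K)$ are uncountable standard Borel spaces. So the restriction of $j$ to $\bfS\sm K$ extends to a Borel isomorphism $\varphi:\bfS\to M$. Consider the action $g\mapsto\varphi^{-1}g\varphi$. We have $\varphi^{-1}g\varphi(y)=gy$ as soon as $y$ is non-singular for $g$ and neither $y$ nor $gy$ belongs to $K$. This holds for almost every $y$. In particular, the action preserves Lebesgue measure.
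\end{proof}

\section{Non-realizability of solvable groups}\label{s_nonreal}

In this section, a group element and the permutation realizing it are denoted by the same letter.

\subsection{Forced fixed points}
Let $s$ be the reflection $x\mapsto-x$ of $\bfS$. For an interval $I=\mathopen]u,u+\ell\mathclose[$ included in $\mathopen]0,1/2\mathclose[$, put $\hat I=I\cup(-I)$ and $T_I=\R/2\ell\Z$. Identify $\hat I$ with $T_I\sm\{0,\ell\}$, by $x\mapsto x-u$ on $I$ and $x\mapsto x+u$ on $-I$. Then $s$ corresponds to the negation map of $T_I$. Each rotation of $T_I$ defines an orientation-preserving interval exchange, equal to the identity outside $\hat I$ and inverted by $s$.

The point is that $s$ has no fixed point in $\hat I$, whereas it fixes $0\in T_I$.

\begin{lem}\label{l_forced}
Let $\Gamma\subset\PC^\bw$ contain $s$ and have a realization on $\bfS\sqcup F$. Let $A\simeq\Z^2$ be a subgroup of $\Gamma$, inverted by $s$, that preserves $\hat I$ and acts there faithfully by rotations of $T_I$. Then there is a point $p\in\bfS\sqcup F$ with the following properties.
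\begin{enumerate}
\item The point $p$ is fixed by $s$ and moved by every nontrivial element of $A$.
\item Let $g\in\Gamma$ centralize $A$. If $g$ fixes all but finitely many points of $\hat I$, then $gp=p$. If $g$ moves all but finitely many points of $\hat I$, then $gp\ne p$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{l_rigid}, the inclusion of $\hat I$ in $\bfS\sqcup F$ is near equal to an $(A\rtimes\langle s\rangle)$-equivariant injection $\varphi:T_I\to\bfS\sqcup F$. The point $p=\varphi(0)$ satisfies (1). Its $A$-orbit is infinite and lies in $\hat I$ up to finitely many points. An element centralizing $A$ fixes all the points of this orbit or none of them, which gives (2).
\end{proof}

Choose pairwise disjoint intervals $I_n\subset\mathopen]0,1/4\mathclose[$, for $n\ge0$, and for each $n$ a group $A_n\simeq\Z^2$ of rotations of $T_{I_n}$.

\begin{proof}[Proof of Theorem \ref{t_stable}(1)]
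Take $\Gamma=(\bigoplus_nA_n)\rtimes\langle s\rangle\subset\IET^\pm$. In a realization on $\bfS\sqcup F$, Lemma \ref{l_forced} gives for each $n$ a point $p_n$ that is fixed by $s$, moved by $A_n$, and fixed by $A_m$ for $m\ne n$. These points are distinct. Since $s$ fixes only finitely many points of $\bfS$, the set $F$ is infinite.

Conversely, let $F=\bigsqcup_n(T_{I_n}\sm\hat I_n)$. Then $\bfS\sqcup F$ is the disjoint union of the circles $T_{I_n}$ and of $\bfS\sm\bigcup_n\hat I_n$. Let $s$ act by negation on each of these sets, and let $A_n$ act by rotations on $T_{I_n}$ and trivially elsewhere. This is an action of $\Gamma$. It is a realization, because $s$ fixes $F$ pointwise and $A_n$ moves only two points of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_small}]
(1) Let $k$ be the rotation $x\mapsto x+1/2$. It commutes with $s$, and $k\hat I_n$ is disjoint from every $\hat I_m$. Put $A'_n=\{a\,kak^{-1}:a\in A_n\}$ and
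\[\Gamma=\Big(\langle k\rangle\times\bigoplus_nA'_n\Big)\rtimes\langle s\rangle\subset\IET^\pm.\]
In a realization on $\bfS\sqcup F$, Lemma \ref{l_forced} gives as before infinitely many points $p_n$. They are fixed by $s$ and moved by $k$. The first property puts all but finitely many of them in $F$, and the second puts all but finitely many of them in $\bfS$. This is a contradiction.

(2) Let $t$ be a piecewise affine homeomorphism of $\bfS$ that commutes with $s$, fixes $0$ and $1/2$, and satisfies $t(x)>x$ on $\mathopen]0,1/2\mathclose[$. Put $I=\mathopen]1/4,t(1/4)\mathclose[$, so that the sets $t^n\hat I$, for $n\in\Z$, are pairwise disjoint. Let $r,r'$ be rotations of $T_I$ generating a copy of $\Z^2$. Define
\[a=r\,tr't^{-1},\qquad a_j=t^jat^{-j},\qquad\Gamma=\langle a,t,s\rangle.\]
The $a_j$ commute and are inverted by $s$. They form a basis of a free abelian group, as one sees by considering the smallest index in a relation. So $\Gamma\simeq(\Z\wr\Z)\rtimes\Z/2\Z$, and $\Gamma$ is metabelian because $s$ and $t$ commute.

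On $\hat I$, the elements $a_0$ and $a_{-1}$ act as $r$ and $r'$, and the other $a_j$ act trivially. Given a realization on $\bfS\sqcup F$, apply Lemma \ref{l_forced} to $\langle a_0,a_{-1}\rangle$. We obtain a point $p$ fixed by $s$, such that $a_j$ moves $p$ exactly when $j\in\{-1,0\}$. The points $t^np$ are therefore distinct. They are fixed by $s$ and moved by $t$, which gives the same contradiction as in (1).
\end{proof}

\subsection{A finitely generated stably realizable example}
Let $G=\Z^2\rtimes\langle s\rangle$, where $s$ has order $2$ and acts by inversion. Let $\Gamma=G_1*_{\langle s\rangle}G_2$ be the amalgam of two copies of $G$. A {\bf standard} action of $G$ on a circle is one conjugate to an action in which $\Z^2$ acts faithfully by rotations and $s$ by a reflection. In such an action $s$ has two fixed points. The next lemma uses a classical transcendence argument (compare \cite{Sha}).

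\begin{lem}\label{l_faithful}
There is a faithful action of $\Gamma$ on $\mathbf P^1(\R)$ by homographies, whose restrictions to $G_1$ and $G_2$ are standard.
\end{lem}
\begin{proof}
Embed $G$ in $\mathrm{PO}(2)$ with $s=\mathrm{diag}(1,-1)$. As $\Z^2$ is torsion-free, each element of $G\sm\langle s\rangle$ is given by an orthogonal matrix with four nonzero entries. Let $u$ be a real number transcendental over the field generated by all these entries. Let $G_1$ act as $G$, and $G_2$ as the conjugate of $G$ by $D=\mathrm{diag}(u,1)$, which commutes with $s$.

Both factors act faithfully. An element of $\Gamma$ that is not conjugate into a factor has a conjugate represented by a matrix
\[g_1Dh_1D'\cdots g_nDh_nD',\qquad D'=\mathrm{diag}(1,u),\]
with $n\ge1$ and $g_i,h_i\in G\sm\langle s\rangle$. This is a polynomial in $u$, whose coefficient of degree $2n$ is $g_1E_{11}h_1E_{22}\cdots g_nE_{11}h_nE_{22}$. That coefficient has rank $1$, so the matrix is not scalar.
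\end{proof}

\begin{proof}[Proof of Theorem \ref{t_stable}(2)]
Let $T$ be a copy of $\R/\Z$. Let $G_1$ act on $T$ in a standard way, with $s(x)=-x$. For $I=\mathopen]0,1/4\mathclose[$ and $J=\mathopen]1/4,1/2\mathclose[$, extend the identification of $\hat I\sqcup\hat J$ with a subset of $T_I\sqcup T_J$ to a bijection between $T$ and $T_I\sqcup T_J$; there are four missing points on each side. Let $G_2$ act on $T_I$ and $T_J$ by rotations and negation, in a standard way, and transport this action to $T$. The two actions of $s$ on $T$ are near equal, so we obtain a near action of $\Gamma$ on $T$.

Identify $\bfS$ with $T\sqcup\mathbf P^1(\R)$ by a piecewise continuous bijection. With Lemma \ref{l_faithful}, this embeds $\Gamma$ in $\PC^\bw$. Each $G_i$ comes with a realization $\alpha_i$ on $\bfS$ in which $\Z^2$ acts freely. The involution $\alpha_1(s)$ has $4$ fixed points, and $\alpha_2(s)$ has $6$.

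Suppose that $\alpha$ is a realization of $\Gamma$ on $\bfS$. By Lemma \ref{l_rigid}, the identity of $\bfS$ is near equal to an injection intertwining $\alpha_i$ with $\alpha|_{G_i}$. An injection near equal to the identity is bijective. So $\alpha(s)$ has both $4$ and $6$ fixed points, which is absurd.

Now let $|F|=2$. Extend $\alpha_1$ by the trivial action on $F$. Extend $\alpha_2$ by letting $\Z^2$ act trivially on $F$ and $s$ exchange its two points. Then $\alpha_1(s)$ and $\alpha_2(s)$ both have $6$ fixed points. The set where these two involutions differ is finite and invariant under both, and they have equally many fixed points in it. So they are conjugate by a finitely supported permutation. After conjugating $\alpha_2$ by this permutation, the two actions agree on $s$ and define a realization of $\Gamma$ on $\bfS\sqcup F$.
\end{proof}

\subsection{Finitely generated solvable groups of interval exchanges}
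We prove Theorem \ref{t_lambda}(2). The groups we use are variants, with a reflection added, of the lamplighter constructions of \cite{DFG}. We treat two cases together:
\[(r,m)=(1,3)\qquad\text{and}\qquad(r,m)=(2,2).\]
Assume that $\Lambda$ has $\Q$-rank at least $r$. Put $\Omega=\{1,\dots,m\}$ and let $H$ be its symmetric group.

The preimage of $\Lambda$ in $\R$ is dense and has $\Q$-rank at least $r+1$. Choose in it $\Q$-linearly independent elements $\ell,\beta_1,\dots,\beta_r$ with $0<\ell<1/3$. Let $T=\R/\ell\Z$, and let $A\simeq\Z^r$ be the dense subgroup of $T$ generated by the $\beta_j$. Identify $T\times\Omega$ with $[0,m\ell\mathclose[\subset\bfS$, using $m$ consecutive intervals of length $\ell$. Define the following elements of $\IET^\pm_\Lambda$.
\begin{itemize}
\item Each $\lambda\in A$ acts by $(z,i)\mapsto(z+\lambda,i)$. We write $t$ for the element $\beta_1$.
\item The involution $s$ now acts by $(z,i)\mapsto(-z,i)$, and reverses the remaining interval $[m\ell,1]$.
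\item A {\bf lamp} is a step function $f:T\to H$ with jumps in $A$, considered up to finitely many values. It acts by $(z,i)\mapsto(z,f(z)i)$.
\end{itemize}
Lamps and elements of $A$ are the identity on the remaining interval. We view $H$ as the group of constant lamps; it commutes with $A$ and $s$. Let $L$ be the group of all lamps, and
\[\Gamma=L\rtimes(A\rtimes\langle s\rangle).\]
This group is solvable, of derived length at most $4$ if $r=1$ and at most $3$ if $r=2$.

By an arc we mean a positively oriented arc of $T$ with distinct endpoints in $A$. For $q\in H$ and an arc $V$, let $q_V$ be the lamp equal to $q$ on $V$ and to $1$ elsewhere. These lamps generate $L$. An {\bf edge lamp} is a lamp $q_V$ with $V=\mathopen]\lambda,\lambda+\beta_j\mathclose[$. It is associated with an edge of the Cayley graph of $A$. Comparing jumps shows the following.
\begin{itemize}
\item[(P)] Given a path in the Cayley graph of $A$ joining the endpoints of an arc $V$, the lamp $q_V$ is the product of a constant lamp and of edge lamps associated with edges of this path.
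\end{itemize}
So $L$ is generated by $H$ and the edge lamps, and $\Gamma$ is finitely generated.

Suppose, for a contradiction, that $\Gamma$ has a realization on $Y=\bfS\sqcup F$. Let $Y_\infty$ be the set of points with infinite $t$-orbit. It is invariant under $A$, $s$ and $H$, which normalize $\langle t\rangle$.

\begin{lem}\label{l_position}
There is an $(A\rtimes\langle s\rangle)$-equivariant surjection $\pi:Y_\infty\to T$ with the following properties.
\begin{enumerate}
\item Each fiber is an $H$-orbit isomorphic to $\Omega$.
\item For each $z\in T$, all but finitely many edge lamps $f$ act on $\pi^{-1}(z)$ as the constant lamp $f(z)$ does.
\end{enumerate}
\end{lem}
\begin{proof}
First let $r=2$. By Lemma \ref{l_rigid}, the inclusion of $T\times\Omega$ in $Y$ is near equal to an injection $\varphi$ that is equivariant under $(A\rtimes\langle s\rangle)\times H$. Outside its image, $t$ moves finitely many points, so the image is $Y_\infty$. Put $\pi(\varphi(z,i))=z$. Each edge lamp is a conjugate $\lambda f_0\lambda^{-1}$, with $\lambda\in A$, of one of finitely many edge lamps $f_0$. For all but finitely many $\lambda$, the lamp $f_0$ acts on $\varphi(z-\lambda,i)$ by its defining formula. This gives (2).

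Now let $r=1$ and write $\beta=\beta_1$. Outside a finite set, $t$ is the rotation on $T\times\Omega$ and the identity elsewhere. So each $p\in Y_\infty$ determines $(z_+,i_+)$ and $(z_-,i_-)$ in $T\times\Omega$ such that
\[t^np=(z_++n\beta,i_+),\qquad t^{-n}p=(z_--n\beta,i_-)\qquad\text{for all large }n.\]
The maps $p\mapsto(z_\pm,i_\pm)$ are bijections $Y_\infty\to T\times\Omega$, equivariant under $\langle t\rangle\times H$. Also $z_-(sp)=-z_+(p)$.

Let $f=t^kf_0t^{-k}$, where $f_0$ is one of the edge lamps associated with the edge $(0,\beta)$. For $|k|$ large, $f_0$ and $H$ act on the finite set $t^{-k}Hp$ by their defining formulas. Hence $f$ acts on $Hp$ as the constant $f(z_+)$ if $k\le-k_0$, and as the constant $f(z_-)$ if $k\ge k_0$, for some $k_0$ depending on $p$.

It remains to prove that $z_+=z_-$, for we can then put $\pi(p)=z_+$. If not, choose disjoint arcs $V\ni z_+$ and $V'\ni z_-$, with the endpoints of $V$ in $\{k\beta:k\le-k_0\}$ and those of $V'$ in $\{k\beta:k\ge k_0\}$. By (P), for all $q,q'\in H$, the lamps $q_V$ and $q'_{V'}$ act on $Hp$ as $q$ and $q'$. But these two lamps commute, whereas $H$ is non-abelian and acts faithfully on $Hp$. This is a contradiction.
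\end{proof}

\begin{lem}\label{l_invariant}
The set $Y_\infty$ is invariant under $L$.
\end{lem}
\begin{proof}
The set of edge lamps is closed under inversion. So it suffices to show that no edge lamp $f$ maps a point $p\notin Y_\infty$ to a point $p'\in Y_\infty$. Suppose that one does. Let $n$ be a large multiple of the period of $p$ under $t$, and put $f'=t^nft^{-n}$. Then $f'p=t^np'$. The lamps $f$ and $f'$ commute, since they take values in the same cyclic group. Hence
\[f'p'=f'fp=ff'p=ft^np'=t^n(t^{-n}ft^n)p'.\]
By Lemma \ref{l_position}(2), applying $\pi$ gives $\pi(p')=\pi(p')+n\beta_1$, which is false.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t_lambda}(2)]
Choose a decreasing sequence of arcs $V_n$ containing $0$, with lengths tending to $0$, as follows. If $r=1$, take both endpoints of $V_n$ in $\{k\beta_1:k\ge n\}$. If $r=2$, take $V_n=\mathopen]-b_n,b_n\mathclose[$ with $b_n\in A$. In both cases, given a finite subset of $A$, the endpoints of $V_n$ are joined by a path avoiding it as soon as $n$ is large.

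Put $\Omega_0=\pi^{-1}(0)$. By (P) and Lemma \ref{l_position}(2), for all $q\in H$ and $p\in Y_\infty$, and for $n$ large depending on $p$,
\begin{equation}\label{e_limit}
q_{V_n}p=qp\quad\text{if }p\in\Omega_0,\qquad q_{V_n}p=p\quad\text{if }p\notin\Omega_0.
\end{equation}

Let $d\in H$ be a transposition, and let $\Delta$ be the set of the two points of $\Omega_0$ moved by $d$. It is $s$-invariant, since $s$ preserves $\Omega_0$ and commutes with $d$. By \eqref{e_limit}, $\Delta$ is the set of points of $Y_\infty$ moved by $d_{V_n}$ for all large $n$. Every lamp $d_U$ commutes with the $d_{V_n}$ and preserves $Y_\infty$, so it preserves $\Delta$. For a symmetric arc $V=\mathopen]-b,b\mathclose[$ around $0$ and $U=\mathopen]0,b\mathclose[$, we have
\[d_V=d_U\,s\,d_U\,s.\]
As $\Delta$ has two elements, it follows that $d_V$ acts trivially on $\Delta$.

If $r=2$, this contradicts \eqref{e_limit}, because the $V_n$ are symmetric.

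If $r=1$, fix a symmetric arc $V$, and choose $n$ so large that $V_n\subset V$ and $d_{V_n}$ acts on $\Omega_0$ as $d$. The lamp $f=d_Vd_{V_n}$ is trivial on $V_n$, so it commutes with $q_{V_k}$ for all $q\in H$ and $k\ge n$. Applying \eqref{e_limit} to a $3$-cycle shows that $f$ preserves $\Omega_0$. Applying it to every $q\in H$ shows that $f$ commutes with $H$ on $\Omega_0$. The symmetric group on three points has trivial center, so $f$ is the identity on $\Omega_0$. Thus $d_V$ acts on $\Omega_0$ as $d$, and exchanges the two points of $\Delta$. This is again a contradiction.

Hence $\Gamma$ is not stably realizable.
\end{proof}

\end{document}
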